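# A parallelogram proof of High's theorem in spaces of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jerónimo-Castro and Makai showed, under regularity or finiteness hypotheses, that two convex sets in a space of constant curvature whose congruent copies always have centrally symmetric intersection are congruent balls or Euclidean slabs. We give a short proof based on the angle sum of one parallelogram. Its main step is the same in all dimensions and all three geometries, and it needs no smoothness.

## 1. Introduction

Let $X$ be $S^d$, $\mathbb R^d$ or $H^d$, with $d\ge2$ and curvature $1$, $0$ or $-1$. Throughout, $K,L\subsetneq X$ are closed convex sets with interior points. A *motion* is an orientation-preserving isometry. An *overlap* is a set $K\cap gL$ with interior points, where $g$ is a motion. Balls in $S^d$ have radius at most $\pi/2$. A *hypersphere* in $H^d$ consists of the points at a fixed distance $l>0$ from a *base* hyperplane, on one side of it.

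### Known results

High [H] proved that a convex body in $\mathbb R^2$ is a disc if all overlaps of its congruent copies are centrally symmetric. Jerónimo-Castro and Makai extended this to pairs of sets in $X$ in [1], and developed the work in [2, 3, 4]. The best results I know say that, if all overlaps are centrally symmetric, then $K$ and $L$ are congruent balls or Euclidean strips in the following cases.

* The dimension is $2$. In $H^2$, if both sets are bounded by lines, the number of lines must be finite ([1, Theorems 3–5], [3, Theorems 2–4]).
* The dimension is arbitrary, and each boundary point of either set lies on a ball contained in that set. In $\mathbb R^d$, one set must also have an extreme point. In $H^d$, both sets must also be locally supported by a hypersphere at every boundary point ([2, Theorem 2], which contains [1, Theorem 8]).

Under the second set of hypotheses they also treat small overlaps ([1, Theorem 7], [2, Theorem 1]). The unrestricted Euclidean result is announced in [1, 2, 3], with the proof deferred to a paper in preparation.

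### Results

**Theorem 1.** *If $X=H^d$ with $d\ge3$, assume that $K$ or $L$ has an extreme point. Then all overlaps are centrally symmetric if and only if $K$ and $L$ are congruent balls, or $X=\mathbb R^d$ and both are slabs.*

**Theorem 2.** *In any $X$, assume that $K$ or $L$ has an extreme point. Then all overlaps of sufficiently small diameter are centrally symmetric if and only if all components of $\partial K$ and $\partial L$ are congruent to one and the same sphere, horosphere or hypersphere.*

These theorems contain the results above. Indeed, local support by spheres or hyperspheres gives extreme points. On $S^d$, a smooth convex set without extreme points is a hemisphere, being a union of meridians between two antipodal points, and for two hemispheres there is nothing to prove.

### What is new

The earlier proofs use two methods. In the plane they compare one-sided curvatures under three types of symmetry. In general dimension they locate the centre of a small overlap by a largest inscribed ball, separately in each geometry, and then use almost-everywhere second differentiability.

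Here Lemma 2 locates the centre by a single angle sum, and an open-and-closed argument then makes the boundary homogeneous. Smoothness is a consequence rather than a hypothesis. In particular, Theorem 1 gives the extensions of [2, Theorem 2] to $S^d$ and $H^d$ proposed in [2, §2]. It also removes the finiteness hypothesis in $H^2$, answering [3, Problem 2].

From [1] I take the idea of pushing two touching copies slightly into each other, the obstruction of a single ideal point, and the verification of the converses.

Section 5 is not needed for Theorems 1 and 2. It gives a short proof of the planar theorem on arbitrary symmetries, [1, Theorem 2]. I do not treat the axial-symmetry list in [1, Theorem 6]. Nor do I treat pairs in $H^d$, $d\ge3$, with no extreme point at all, which the earlier results also exclude.

### Notation and tools

We write $|pq|$ for distance and $\sigma_c$ for reflection in the point $c$. A *projective chart* is a Klein, gnomonic or Cartesian chart, so geodesics are straight in it. Besides elementary convexity [S] and differential geometry, Section 3 uses two textbook facts: a closed subgroup of a Lie group is a Lie group, and a closed orbit of a smooth Lie group action is a smooth embedded submanifold.

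## 2. The parallelogram lemma

Let $x\in\partial K$. For $p\ne x$ near $x$, let $v_p$ be the unit vector at $x$ pointing to $p$. A unit vector $u$ at $x$ is an *inner normal* if it points into $\operatorname{int}K$ and $\angle(u,v_p)\le\pi/2$ for all $p\in K$ near $x$. It is *round* if, for some $\kappa>0$,
$$\angle(u,v_p)\le \frac\pi2-\kappa|xp|\qquad\text{for all }p\in K\setminus\{x\}\text{ near }x. \tag{1}$$

**Lemma 1.** *Every boundary point of $K$ has an inner normal. If $K$ has an extreme point, then some boundary point has a round inner normal.*

*Proof.* Let $T$ be the open convex cone of vectors at $x$ pointing into $\operatorname{int}K$, and let $T^*=\{w:\langle w,\cdot\rangle\ge0\text{ on }T\}$. The inner normals are the unit vectors in $T\cap T^*$. If this set were empty, separation would give $w\neq0$ with $\langle w,\cdot\rangle\ge0$ on $T$ and $\langle w,\cdot\rangle\le0$ on $T^*$. Then $w\in T^*$ and $\langle w,w\rangle\le0$, which is absurd.

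Now let $e$ be extreme, and let $B$ be a small closed Euclidean ball about $e$ in a projective chart. The compact set $\operatorname{conv}(K\cap\partial B)$ misses $e$. So it lies in a Euclidean ball, with centre $a$ say, that misses $e$. Let $x$ be a point of $K\cap B$ farthest from $a$. Then $x\in\partial K\cap\operatorname{int}B$, and in Euclidean terms
$$2(a-x)\cdot(p-x)\ge\|p-x\|^2\qquad(p\in K\cap B).$$
The two metrics are comparable on $B$. Hence some tangent vector $w$ at $x$ satisfies $\langle w,v_p\rangle\ge|xp|$ for all these $p\neq x$.

Take an inner normal $u_0$ at $x$. For small $\delta>0$ we have $u_0+\delta w\in T$. The unit vector $u$ in this direction satisfies $\cos\angle(u,v_p)\ge\kappa|xp|$ for some $\kappa>0$, which implies (1). ∎

Fix a point reflection $\sigma$ and put $L^-=\sigma L$. If $M$ is the image of $L^-$ under a motion, then every $\sigma_oM$ is the image of $L$ under a motion.

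**Lemma 2.** *Suppose that all sufficiently small overlaps are centrally symmetric. Let $M$ be the image of $L^-$ under a motion. If $K$ and $M$ have a common boundary point $x$ with a common inner normal $u$, round for at least one of them, then $K$ and $M$ coincide near $x$.*

*Proof.* Since $M\cap\sigma_oK$ is congruent to $K\cap\sigma_oM$, the roles of $K$ and $M$ are symmetric. So assume that (1) holds for $K$.

Let $y$ be the point at a small distance $t>0$ from $x$ in direction $u$. Let $o$ be the midpoint of $[x,y]$, and put
$$C=K\cap\sigma_oM.$$
Both $o$ and $y$ are interior to $K$ and to $M$. Thus $C$ is an overlap, and it meets the line $xy$ exactly in $[x,y]$. The direction from $y$ to $x$ is an inner normal of $\sigma_oM$ at $y$.

*The set $C$ shrinks to $x$ as $t\to0$.* Fix a small $r>0$. By (1), the compact set $\{p\in K:|xp|=r\}$ lies in the open half-space with inner normal $u$ at $x$. The set $\sigma_oM$ lies in a half-space that tends to the complementary one. So for small $t$ the connected set $C$ has no point at distance $r$ from $x$, and hence lies within distance $r$ of $x$.

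For small $t$, therefore, $C$ has a centre $c\in C$, and (1) holds throughout $C$.

*The centre is $o$.* Suppose that $c$ is not on the line $xy$. Put $q=\sigma_cx$ and $p=\sigma_cy$. Then $xyqp$ is a plane convex quadrilateral in $C$ with centre $c$. Its opposite angles are equal, and
$$\angle yxp\le\frac\pi2-\kappa|xp|,\qquad \angle xyq\le\frac\pi2 .$$
Its area is twice that of the triangle $xyp$. A sufficiently small triangle has area at most the product of two of its sides, since the metric is nearly Euclidean in a projective chart centred at their common vertex. As the curvature is at least $-1$, the Gauss–Bonnet formula gives
$$2\pi-2t|xp|\ \le\ 2\pi-\text{area}\ \le\ \text{angle sum}\ \le\ 2\pi-2\kappa|xp|.$$
This is impossible once $t<\kappa$. Hence $c$ lies on the line $xy$. Then $\sigma_c$ preserves the chord $[x,y]$, so $c=o$.

We have proved that $K\cap\sigma_oM=\sigma_oK\cap M$. The point $x=\sigma_oy$ is interior to both $\sigma_oM$ and $\sigma_oK$, so $K=M$ near $x$. ∎

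## 3. Proof of Theorem 2

**Necessity.** The hypothesis is symmetric in $K$ and $L$. By Lemma 1 we may therefore assume that $K$ has a round inner normal at a point $x$.

A motion can take any inner normal of $L^-$ to this one. By Lemma 2, near each of its boundary points $L^-$ is congruent to $K$ near $x$, and all its inner normals are round. Some boundary point of $L^-$ has a unique supporting hyperplane, for example a boundary point nearest to a given interior point. Hence all its boundary points do.

Lemma 2 now applies at every boundary point of $K$, with roundness supplied by $L^-$. So $K$ also has unique supporting hyperplanes and round normals. By convexity, both boundaries are $C^1$.

For a motion $g$, consider the points of $\partial K\cap\partial(gL^-)$ at which the two inner normals agree. This set is closed by continuity, and it is open in both boundaries by Lemma 2. Therefore:

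> A motion that takes an inner normal of $L^-$ to an inner normal of $K$ maps the corresponding boundary component of $L^-$ onto that of $K$.

In particular, all components of $\partial K$ and $\partial L$ are congruent. Let $\Sigma$ be a component of $\partial K$, and let a motion $f$ take one inner normal along $\Sigma$ to another. Choose $g$ taking an inner normal of $L^-$ to the first of these. Applying the statement above to $g$ and $fg$ gives $f\Sigma=\Sigma$.

Thus $\Sigma$ is a closed orbit of the closed group of motions preserving it, so it is smooth. This group contains all rotations about each normal line. Hence all principal curvatures at all points equal one constant $\lambda$, and $\lambda>0$ by roundness.

Such a hypersurface is a sphere, horosphere or hypersphere. To recall why, use the standard vector model of $X$, with the hyperboloid for $H^d$. The inner normal $N$ at $z\in\Sigma$ satisfies $dN=-\lambda\,dz$, so $a=N+\lambda z$ is constant. Hence $\Sigma$ lies in the sphere $\|a-\lambda z\|=1$ if $X=\mathbb R^d$, and in a section $\langle a,z\rangle=\text{const}$ otherwise. Being open and closed in this connected hypersurface, $\Sigma$ equals it.

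**The shape of the sets.** Suppose that a component $\Sigma$ of $\partial K$ is a sphere, horosphere or hypersphere, and let $\widehat\Sigma$ be the convex set it bounds. This set is the intersection of the supporting half-spaces along $\Sigma$, so
$$\overline{\operatorname{conv}}\,\Sigma\subset K\subset\widehat\Sigma. \tag{2}$$
For a sphere or horosphere this gives $K=\widehat\Sigma$. For a hypersphere at distance $l$ from its base, $K$ contains the whole layer between $\Sigma$ and the base. Every other component of $\partial K$ then has distance at least $l$ from $\Sigma$.

**Sufficiency.** A sufficiently small overlap $C$ meets at most one component of each boundary. It is therefore open and closed in $\widehat\Sigma\cap\widehat\Lambda$, for suitable components $\Sigma\subset\partial K$ and $\Lambda\subset\partial(gL)$. By connectedness,
$$C=\widehat\Sigma\cap\widehat\Lambda. \tag{3}$$
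In $H^d$ these two sets have no common ideal point, since $C$ is bounded. In each case a point reflection exchanges them, and so preserves $C$.

* For balls, reflect in the midpoint of the centres.
* For horoballs, reflect in the midpoint of the chord that $C$ cuts from the line joining the ideal centres.
* For hyperspheres, the two sets are the $l$-neighbourhoods of half-spaces with no common ideal point. Reflect in the midpoint of the shortest segment between these half-spaces. ∎

## 4. Proof of Theorem 1

Two congruent balls are exchanged by a point reflection. An overlap of two slabs is a slab or the product of a parallelogram with $\mathbb R^{d-2}$. This proves sufficiency. Now suppose that all overlaps are centrally symmetric.

### Case 1: $K$ or $L$ has an extreme point

By Theorem 2 and (2), we need only exclude horospheres and hyperspheres in $H^d$. A point reflection fixes no ideal point, so it suffices to find an overlap with exactly one ideal point.

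For horoballs, make the two coincide. For hyperspheres, use the half-space model $z_d>0$ and put $s=\sinh l$. By (2), we can place the sets so that
$$\{0\le z_1\le sz_d\}\subset K\subset\{z_1\le sz_d\},$$
$$\{1-sz_d\le z_1\le1\}\subset gL\subset\{1-sz_d\le z_1\}.$$
The overlap contains $\{0\le z_1\le1,\ z_d\ge1/s\}$ and lies in $\{z_d\ge1/(2s)\}$. Its only ideal point is $\infty$.

### Case 2: there are no extreme points and $d=2$

Both boundaries consist of complete lines. On $S^2$, both sets are hemispheres.

In $\mathbb R^2$, each set is a strip or a half-plane. A half-plane meets a transversal strip or half-plane in a set that contains a ray but no line, and such a set has no centre. So both are strips.

In $H^2$, use the hyperboloid model. Let $a_i$ and $b_j$ be the outer unit normals of the countably many boundary lines of $K$ and $L$. The corners of $K\cap gL$ are the crossings of boundary lines. The exterior angle at the crossing $(i,j)$ has cosine
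$$F_{ij}(g)=\langle a_i,gb_j\rangle .$$
These analytic functions on the connected group of motions are pairwise distinct. Indeed, suppose that $F_{ij}=F_{km}$. Since the vectors $gb_m$ span $\mathbb R^3$, every motion fixing $a_i$ also fixes $a_k$. A translation along the $i$th line then shows that $a_k=\pm a_i$. As $K$ has interior points, $a_k=a_i$, and it follows that $b_m=b_j$.

Hence, for almost every $g$, all the numbers $F_{ij}(g)$ are distinct. Choose such a $g$ in the nonempty open set where two given lines cross. Every symmetry of the overlap fixes the resulting corner, because no other corner has the same angle. A corner cannot be a centre of symmetry, so this case does not occur.

Cases 1 and 2 already cover the results of [1, 2, 3] listed in Section 1. The last case removes the remaining hypotheses in $\mathbb R^d$ and $S^d$.

### Case 3: there are no extreme points, $d\ge3$, and $X=\mathbb R^d$ or $S^d$

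We use induction on $d$.

In $\mathbb R^d$, each set contains a line. After motions, $K=K'\times\mathbb R$ and $L=L'\times\mathbb R$. The pair $K',L'$ inherits the hypothesis, so it consists of two slabs, as desired, or of two congruent balls.

In the latter case, scale and place the cylinders as
$$z_1^2+\|w\|^2\le1,\qquad z_2^2+\|w-a\|^2\le1,$$
where $(z_1,z_2,w)\in\mathbb R\times\mathbb R\times\mathbb R^{d-2}$ and $\|a\|=1$. The parallel hyperplanes $w\cdot a=0$ and $w\cdot a=1$ support the overlap in segments parallel to the $z_1$-axis and the $z_2$-axis, respectively. No point reflection exchanges these segments, a contradiction.

On $S^d$, each set contains two antipodal points. After a motion, both are unions of meridians from $e$ to $-e$, over convex subsets $K',L'$ of the equator.

Let an overlap $C$ contain $\pm e$, have centre $c$, and lie in the hemisphere with pole $n$. Then
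$$2\langle z,c\rangle\langle c,n\rangle=\langle z+\sigma_cz,n\rangle\ge0\qquad(z\in C),$$
with strict inequality for interior $z$. Thus $\langle c,n\rangle\ne0$, and taking $z=\pm e$ shows that $c$ lies on the equator.

So $K',L'$ inherit the hypothesis and are congruent balls. Their radius is $\pi/2$, since otherwise $e$ would be an extreme point of $K$. Hence $K$ and $L$ are hemispheres. ∎

## 5. Arbitrary symmetries in the plane

**Theorem 3.** *Let $d=2$. If every sufficiently small overlap is preserved by an isometry other than the identity, then every component of $\partial K$ and $\partial L$ has constant curvature.*

*Conversely, suppose that the components have constant curvature, and that the distances between distinct components of each boundary are bounded away from zero. Then every sufficiently small overlap has an axis of symmetry.*

The triangle and the lens below come from [1]. The new point is identity (4), which replaces the case analysis of symmetry types and one-sided curvatures.

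*Proof.* **Step 1: there are no corners.** Suppose that $K$ has a corner. Under increasing magnification of a projective chart centred there, $K$ tends to a Euclidean angle. Using a smooth boundary point of $L$, place copies of $L$ that tend to a half-plane cutting a scalene triangle from this angle. The magnified overlaps tend to that triangle.

A nontrivial symmetry of such an overlap fixes its circumcentre, so it is a reflection or a rotation. After passing to a power, a rotation has angle of absolute value in $[\pi/2,\pi]$. A subsequence of these symmetries then converges to a nontrivial symmetry of the scalene triangle, which is absurd. So $\partial K$, and likewise $\partial L$, is $C^1$.

**Step 2: the curvature is constant.** Let $\gamma$ and $\beta$ be positively oriented arclength parametrizations of components of $\partial K$ and $\partial L$. For small $\ell>0$ and $s$ in a small interval about a given $s_0$, put
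$$f(s)=|\gamma(s)\gamma(s+\ell)|,\qquad b=|\beta(0)\beta(\ell)|.$$
By the first variation formula, $f'(s)=\cos\theta_2-\cos\theta_1$, where $\theta_1,\theta_2$ are the angles between the arc $\gamma([s,s+\ell])$ and its chord at the two ends.

Suppose that $f'(s)\ne0$. Then this arc is not straight, and no isometry reverses it. Choose a small $m>0$ with $|\beta(0)\beta(m)|=f(s)$. Let the motion $g$ take $\beta(0),\beta(m)$ to $\gamma(s+\ell),\gamma(s)$.

In a projective chart with the common chord horizontal, $K$ is locally the region above a convex graph, and $gL$ is locally the region below a concave graph. The graphs meet at the ends of the chord. They cross transversally there, because the first arc is not straight. So $K\cap gL$ is the small lens bounded by the two arcs, and it has exactly two corners.

A nontrivial symmetry of the lens can neither reverse the first arc nor fix it pointwise. It therefore exchanges the arcs, which gives $m=\ell$ and $f(s)=b$. We have shown that
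$$(f-b)f'=0. \tag{4}$$
Hence $(f-b)^2$ is constant, and so is $f$.

Thus, near $s_0$, small shifts of the parameter preserve distances on $\gamma$, and so extend to isometries of $X$. A convex curve is twice differentiable almost everywhere. Therefore $\gamma$ is twice differentiable everywhere near $s_0$, with constant curvature. Since $s_0$ was arbitrary, the curvature is constant on the component. The same argument applies to $L$.

**Step 3: the converse.** A small overlap again has the form (3), with half-planes now allowed. Each of the two sets in (3) is symmetric in all lines through its finite or ideal centre, or in all lines perpendicular to its base line.

If one set is a disc, the two have a common axis. Otherwise, boundedness forces $X=H^2$ and excludes a common ideal point. A common axis is then the line joining the two ideal centres, the perpendicular from the ideal centre to the base line, or the common perpendicular of the two base lines. ∎

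**The remaining assertions of [1, Theorem 2].** If the symmetries are central, all components are congruent. This follows from Theorem 2 when there is an extreme point, and otherwise all components are lines.

The separation condition in Theorem 3 is automatic in $S^2$ and $\mathbb R^2$. By (2), it holds in $H^2$ if each set has at most one boundary line and its positive boundary curvatures are bounded away from zero.

Finally, this curvature condition cannot be dropped. Prescribe a finite or countable list of curvatures in $[0,1)$ that contains two zeros or arbitrarily small positive terms. Order it so that two zeros are adjacent, or so that arbitrarily small adjacent pairs occur. In the upper half-plane, take the semicircles over the intervals $[i,i+1]$ as base lines. Draw the curves of the prescribed curvatures on or below them, and let $K$ be the region above these curves. Let $L$ be the region between two asymptotic lines.

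Both sets have arbitrarily narrow parts that tend to strips under magnification. Cross these parts so that the magnified overlaps tend to a parallelogram that is neither a rectangle nor a rhombus. As in Step 1, nontrivial symmetries would eventually yield a rotation exchanging the two boundary lines of $gL$. This rotation would fix their common ideal point, which is impossible. So there are arbitrarily small overlaps with no nontrivial symmetry.
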